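\documentclass[reqno,12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Ga}{{\rm Gauss}}

\begin{document}

\title{A short proof of the Fischler-Rivoal theorem\\ on the denominators of $G$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sum_{n\ge0}a_nz^n$ be a $G$-function, solution of a $G$-operator $L$ of order $\mu$ whose generic radius of solvability is $1$ at almost all finite places. Fischler and Rivoal proved that $D_{bn+b_0}^{\mu-1}C^{n+1}a_n$ is an algebraic integer for all $n$. Here $D_n=\textup{lcm}\{1,\ldots,n\}$, $b$ is the least common denominator of the exponents of $L$ at $0$, and $b_0$, $C$ are suitable positive integers. Their proof rests on the Christol-Dwork Theorem. We give a short, self-contained proof, in which $a_n$ is read off from one Euclidean division by $L$. It needs no Frobenius antecedent, no shearing transformation and no ramified change of variable. It also gives an explicit value of $b_0$, optimal in general.
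\end{abstract}

\section{Introduction}

Following Siegel~\cite{siegel}, a series $g(z)=\sum_{n\ge0}a_nz^n\in\Qbar[[z]]$ is called a $G$-function if, for some constant $c\ge1$, the following three conditions hold:

$(i)$ every conjugate of $a_n$ has modulus at most $c^{n+1}$;

$(ii)$ the numbers $a_0,\ldots,a_n$ have a common denominator $\delta_n\in\Z$ with $1\le\delta_n\le c^{n+1}$;

$(iii)$ $g$ is annihilated by a non-zero element of $\Qbar[z,\frac{d}{dz}]$.

\noindent An operator of least order among those which annihilate a given non-zero $G$-function is called a $G$-operator.

The denominators of the familiar $G$-functions have much more structure than $(ii)$ requires. For the polylogarithm $\sum_{n\ge1}z^n/n^k$ one can take $\delta_n=D_n^k$, where $D_n=\textup{lcm}\{1,\ldots,n\}$. Fischler and Rivoal~\cite{FR} showed that this pattern is general, under a hypothesis that we now recall.

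\medskip

Let $\K$ be a number field and $v$ a finite place of $\K$. The Gauss absolute value of $\K(z)$ is defined on polynomials by $|\sum_k c_kz^k|_\Ga=\max_k|c_k|_v$. A generic point is an element $t$ of a complete valued extension $\Omega$ of $(\K,|\cdot|_v)$ such that $|h(t)|_v=|h|_\Ga$ for all $h\in\K[z]$. Let $L\in\K(z)[\frac d{dz}]$ have order $\mu\ge1$. Its generic radius of solvability $R_v(L)$ is the largest $R\le1$ such that $L$ has $\mu$ solutions in $\Omega[[z-t]]$, linearly independent over $\Omega$, with radius of convergence at least $R$.

According to a conjecture ascribed to Bombieri, every $G$-operator satisfies $R_v(L)=1$ for almost all $v$, that is, for all but finitely many. This is known when $L$ comes from geometry (see \cite{andre} and \cite[\S1]{FR}). Our purpose is to give a simple proof of the main result of~\cite{FR}.

\begin{theo}[Fischler-Rivoal]\label{th1}
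Let $L\in\K[z,\frac d{dz}]$ be a $G$-operator of order $\mu$ such that $R_v(L)=1$ for almost all finite places $v$ of $\K$. Let $b$ be the least common multiple of the denominators of its exponents at $0$. If $g(z)=\sum_{n\ge0}a_nz^n$ is a $G$-function and $Lg=0$, then there are positive integers $b_0$ and $C$ such that $D_{bn+b_0}^{\mu-1}C^{n+1}a_n$ is an algebraic integer for every $n\ge0$.
\end{theo}

The definition of $b$ presupposes the classical fact that a $G$-operator has at worst a regular singularity at $0$, with rational exponents (Andr\'e, Chudnovsky, Katz; see \cite{andre,DGS}, or the remark at the end of \S\ref{sec3}). With $\theta=z\frac d{dz}$, this fact says that after multiplication on the left by a non-zero rational function, $L$ takes the form
\begin{equation}\label{eqL}
L=\theta^\mu+\frac1{B(z)}\sum_{j=0}^{\mu-1}B_j(z)\theta^j,\qquad B,B_j\in\K[z],\quad B(0)=1,
\end{equation}
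where the indicial polynomial has rational roots, the exponents:
\begin{equation}\label{eqchi}
\chi(X)=X^\mu+\sum_{j=0}^{\mu-1}B_j(0)X^j=\prod_{i=1}^\mu(X-\rho_i),\qquad \rho_i\in\Q,\quad\rho_1\le\cdots\le\rho_\mu .
\end{equation}
This normalization changes neither the solutions nor the radii $R_v(L)$. We shall deduce Theorem~\ref{th1} from a more precise statement, which concerns one place at a time.

\begin{theo}\label{th2}
Let $L$ be any operator satisfying \eqref{eqL} and \eqref{eqchi}. Let $b$ be the least common denominator of $\rho_1,\ldots,\rho_\mu$, and let $M$ be a positive integer with $M>\rho_\mu$. For every $n\ge M$ there exist $\lambda_{n,0},\ldots,\lambda_{n,M-1}\in\K$ with the following properties.
\begin{enumerate}
\item[$(a)$] Every solution $\sum_{k\ge0}a_kz^k\in\Qbar[[z]]$ of $L$ satisfies
$$D_{b(n-\rho_1)}^{\mu-1}\,a_n=\lambda_{n,0}\,a_0+\cdots+\lambda_{n,M-1}\,a_{M-1}.$$
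\item[$(b)$] If $v$ is a finite place such that $R_v(L)=1$ and the coefficients of $B$ are $v$-integral, then all the $\lambda_{n,k}$ are $v$-integral.
\end{enumerate}
\end{theo}

As a consequence, one can take $b_0=\max(1,-b\rho_1)$ in Theorem~\ref{th1}.

\medskip

In \S\ref{sec2} we describe the method and its relation to earlier work. Both theorems are proved in \S\ref{sec3}, which does not depend on \S\ref{sec2}. The examples of \S\ref{sec4} show that Theorem~\ref{th2} is sharp.

\section{Some comments on the method}\label{sec2}

When $0$ is an ordinary point of $L$, there is a classical way to reach $a_n$: divide $\frac1{n!}(\frac d{dz})^n$ by $L$ on the right, apply the remainder to $g$, and set $z=0$. The remainder is bounded by a theorem of Dwork and Robba~\cite{DR}. As pointed out in~\cite{FR}, this case of Theorem~\ref{th1} is implicit in the work of Bombieri~\cite[\S6]{bombieri}.

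At a singular point the remainder may have a pole at $0$, and this argument fails. Adolphson, Dwork and Sperber~\cite{ADS} obtained bounds for a logarithmic singularity with a single Jordan block, and Christol and Dwork~\cite{CD} for any nilpotent residue. The proof of the Christol-Dwork Theorem in \cite[Chapter V]{DGS} iterates a Frobenius descent, with a cyclic vector, a removal of apparent singularities and a shearing transformation at each stage; see also \cite[Chapter 18]{kedlayabook}. Fischler and Rivoal reduce Theorem~\ref{th1} to this result by the substitution $z=x^b$ and a further shearing transformation. They then recover $g$ from a fundamental matrix involving logarithms. We know of no other proof of Theorem~\ref{th1}.

\medskip

We keep the classical argument and change the dividend, which becomes
$$\binom{b(\theta-\rho_1)}{N}^{\mu},\qquad N=b(n-\rho_1).$$
This operator leaves the coefficient of $z^n$ unchanged, and its remainder vanishes at $0$ to an order close to $n$ (Lemma~\ref{lem1}). Hence $a_n$ is expressed through a bounded number of initial coefficients. Since the operator has order $\mu N$, the Dwork-Robba Theorem would only give the denominator $D_{\mu N}^{\mu-1}$, that is, $\mu b$ instead of $b$. We show that the denominator $D_N^{\mu-1}$ suffices for the whole \emph{ring} generated by the divided derivatives of order at most $N$. Taking the $\mu$-th power therefore costs nothing (Lemma~\ref{lem2}).

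\medskip

Several ingredients come from earlier work. The estimate \eqref{eqlog}, and the idea of removing one generic solution at a time, are those of Dwork and Robba~\cite{DR}. Lemma~\ref{lem2} is a variant of their theorem, and we prove it in full. Rings generated by divided derivatives of bounded order are the subject of Berthelot's theory of operators of finite level~\cite{berthelot}, though none of that theory is needed. Integer-valued polynomials in $\theta$ with multiple zeros were used by Kedlaya~\cite[\S4.5]{kedlaya} to prove the convergence of solutions in a disk with a nilpotent singularity, and Shiho~\cite{shiho} extended this transfer theorem to more general exponents. The exceptional primes are treated as in \cite[\S3.4]{FR}. What we add is the ring form of the Dwork-Robba bound and its combination with the exact formula \eqref{eqan}.

The Christol-Dwork Theorem also bounds the solutions which involve logarithms. Theorem~\ref{th1} does not require such bounds, and we do not prove them.

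\section{Proof of Theorems \ref{th1} and \ref{th2}}\label{sec3}

We study one remainder, first at the origin (\S\ref{sub31}) and then at the generic point (\S\ref{sub32}). The two results are put together in \S\ref{sub33}.

\subsection{The remainder at the origin}\label{sub31}

In the setting of Theorem~\ref{th2}, fix $n\ge M$ and put
\begin{equation}\label{eqf}
N=b(n-\rho_1),\qquad f(X)=\binom{b(X-\rho_1)}{N}^{\mu}.
\end{equation}
Then $N$ is a positive integer and $f(n)=1$. Let $W$ be the ring of differential operators $\sum_j h_j\theta^j$ with $h_j\in\K[z,1/B]$. Since $L$ is a monic element of $W$, there is a unique way to write
\begin{equation}\label{eqdiv}
f(\theta)=QL+S,\qquad Q\in W,\quad S=\sum_{j=0}^{\mu-1}s_j(z)\theta^j\in W.
\end{equation}

\begin{lem}\label{lem1}
Each $s_j$ vanishes at $0$ to order at least $m=n-M+1$.
\end{lem}

\begin{proof}
Since $\theta z=z(\theta+1)$, the sets $z^kW$ are two-sided ideals of $W$. The ring $W/zW=\K[\theta]$ is commutative, and the image of $L$ in it is $\chi(\theta)$. For $P\in W$ and $k\ge0$ we therefore have
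$$\chi(\theta-k)\,z^kP=z^k\chi(\theta)P\equiv z^kPL\pmod{z^{k+1}W}.$$
Thus left multiplication by $\chi(\theta-k)$ sends the left ideal $z^kW+WL$ into $z^{k+1}W+WL$. Starting from $1\in W$, we get
$$\chi(\theta-m+1)\cdots\chi(\theta-1)\chi(\theta)\in z^mW+WL.$$
The roots of $\binom{b(X-\rho_1)}{N}$ are the elements of $\frac1b\Z$ in the interval $[\rho_1,n)$. For each $i$, they include the $m$ distinct numbers $\rho_i,\rho_i+1,\ldots,\rho_i+m-1$, because $\rho_i<M$. Taking the product over the $\mu$ values of $i$, we see that $\prod_{k=0}^{m-1}\chi(X-k)$ divides $f(X)$. Hence $f(\theta)\in z^mP+WL$ for some $P\in W$, and $S$ is $z^m$ times the remainder of $P$.
\end{proof}

Write $s_j(z)=\sum_{i\ge m}s_{j,i}z^i$, and let $g=\sum_{k\ge0}a_kz^k$ be a solution of $L$. By \eqref{eqdiv} we have $f(\theta)g=Sg$. The coefficient of $z^n$ on the left is $f(n)a_n=a_n$. On the right, only the $a_k$ with $k\le n-m=M-1$ contribute to it. Therefore, with the convention $0^0=1$,
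\begin{equation}\label{eqan}
a_n=\sum_{k=0}^{M-1}\Big(\sum_{j=0}^{\mu-1}k^js_{j,n-k}\Big)a_k .
\end{equation}

\subsection{The remainder at the generic point}\label{sub32}

A polynomial in $\Q[X]$ is called integer-valued if it maps $\Z$ into $\Z$. The next lemma makes no assumption on $L$ at $0$.

\begin{lem}\label{lem2}
Let $L\in\K(z)[\theta]$ have order $\mu\ge1$, and let $v$ be a finite place with $R_v(L)=1$. Let $N\ge1$, and let $f$ be a product of any number of integer-valued polynomials, each of degree at most $N$. Then the remainder $S=\sum_{j<\mu}s_j\theta^j$ of the right division of $f(\theta)$ by $L$ satisfies
$$|D_N^{\mu-1}s_j|_\Ga\le1\qquad(0\le j<\mu).$$
\end{lem}

\begin{proof}
Put $\partial=\frac d{dz}$ and $\partial_k=\partial^k/k!$. We write $\partial_k(h)$ for the result of applying $\partial_k$ to a function $h$, and $\partial_k\circ h$ for the product of operators.

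\medskip

\noindent\emph{Step 1: a ring of functions.}
Let $\calA$ be the ring of series $u=\sum_i c_i(z-t)^i\in\Omega[[z-t]]$ with radius of convergence at least $1$. Its fraction field $\calM\subset\Omega((z-t))$ is a differential field which contains $\K(z)$ and has field of constants $\Omega$. For $0<r<1$, the norm $|u|_r=\max_i|c_i|_vr^i$ is multiplicative by Gauss's lemma, so it extends to an ultrametric absolute value on $\calM$. Hence
$$\calO=\Big\{h\in\calM:\ \limsup_{r\to1^-}|h|_r\le1\Big\}$$
is a ring. The Taylor coefficients at $t$ of a polynomial $h\in\K[z]$ have absolute value $|\partial_i(h)|_\Ga\le|h|_\Ga$, with equality for $i=0$. So $|\cdot|_r=|\cdot|_\Ga$ on $\K(z)$. In particular $z^{\pm1}\in\calO$, and it is enough to prove that $D_N^{\mu-1}s_j\in\calO$.

The only estimate we need is
\begin{equation}\label{eqlog}
\partial_k(u)/u\in\calO\qquad\text{for all } u\in\calM\setminus\{0\}\text{ and }k\ge0 .
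\end{equation}
For $u\in\calA$ it follows from $|\partial_k(u)|_r\le r^{-k}|u|_r$, which holds because binomial coefficients are integers. It extends to quotients, since $u\mapsto\sum_k(\partial_k(u)/u)T^k$ is multiplicative by Leibniz's rule and $1+T\calO[[T]]$ is a group. Note that \eqref{eqlog} implies $\partial_k(\calO)\subset\calO$.

\medskip

\noindent\emph{Step 2: division by an operator of order one.}
Let $\calE$ be the subring of $\calM[\partial]$ generated by $\calO$ and $\partial_1,\ldots,\partial_N$. An integer-valued polynomial of degree at most $N$ is a $\Z$-linear combination of $\binom X0,\ldots,\binom XN$, and $\binom\theta k=z^k\partial_k$. Hence $f(\theta)\in\calE$. We claim that
\begin{equation}\label{eqone}
\calE\subset\calO+D_N^{-1}\,\calE\,(\partial-u'/u)\qquad\text{for all }u\in\calM\setminus\{0\}.
\end{equation}
First let $u=1$. For $h\in\calO$ and $1\le k\le N$, Leibniz's rule gives
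$$\partial_k\circ h=\partial_k(h)+\Big(\sum_{i=1}^k\frac1i\,\partial_{k-i}(h)\,\partial_{i-1}\Big)\partial\ \in\ \calO+D_N^{-1}\calE\partial,$$
because each $i$ divides $D_N$. The additive group $\calO+D_N^{-1}\calE\partial$ is therefore stable under left multiplication by $\partial_1,\ldots,\partial_N$, and it is clearly stable under left multiplication by $\calO$. As it contains $1$, it contains $\calE$.

Now let $u$ be arbitrary. By \eqref{eqlog},
$$u\,\partial_k\circ u^{-1}=\sum_{i=0}^k\frac{\partial_{k-i}(u^{-1})}{u^{-1}}\,\partial_i\ \in\ \calE\qquad(1\le k\le N).$$
The same holds with $u^{-1}$ in place of $u$, so $P\mapsto uPu^{-1}$ is an automorphism of $\calE$. It fixes $\calO$ and sends $\partial$ to $\partial-u'/u$. Applying it to the case $u=1$ proves \eqref{eqone}.

\medskip

\noindent\emph{Step 3: division by $L$.}
Since $R_v(L)=1$, the operator $L$ has $\mu$ solutions in $\calM$, linearly independent over $\Omega$. If $u_1$ is one of them and $\ell_1=\partial-u_1'/u_1$, then $L=L_1\ell_1$ with $L_1\in\calM[\partial]$ of order $\mu-1$. The kernel of $\ell_1$ in $\calM$ is $\Omega u_1$, so $\ell_1$ maps the other solutions to $\mu-1$ independent solutions of $L_1$. By induction,
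$$L=w\,\ell_\mu\cdots\ell_1,\qquad\ell_i=\partial-u_i'/u_i,\qquad w,u_i\in\calM\setminus\{0\}.$$
Starting from $P_0=f(\theta)$, use \eqref{eqone} to write $P_{i-1}=h_i+D_N^{-1}P_i\ell_i$ with $h_i\in\calO$ and $P_i\in\calE$, for $i=1,\ldots,\mu$. Then
$$f(\theta)=\sum_{i=1}^{\mu}D_N^{1-i}\,h_i\,\ell_{i-1}\cdots\ell_1\ +\ D_N^{-\mu}P_\mu\,\ell_\mu\cdots\ell_1 .$$
The last term is a left multiple of $L$, and the sum before it has order less than $\mu$. By uniqueness of Euclidean division in $\calM[\partial]$, that sum is $S$. Finally $\calO$ is stable under $\theta$, so $\sum_j\calO\theta^j$ is a ring. It contains each $h_i$ and each $\ell_i=z^{-1}\theta-u_i'/u_i$, hence it contains $D_N^{\mu-1}S$.
\end{proof}

\subsection{Conclusion of the proofs}\label{sub33}

\begin{proof}[Proof of Theorem \ref{th2}]
With the notation of \S\ref{sub31}, let
$$\lambda_{n,k}=D_N^{\mu-1}\sum_{j=0}^{\mu-1}k^js_{j,n-k}.$$
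Then $(a)$ is Eq.~\eqref{eqan}. Let $v$ be as in $(b)$, and write $D_N^{\mu-1}s_j=A_j/B^d$ with $A_j\in\K[z]$ and $d\ge0$. Since $b\rho_1\in\Z$, the polynomial $f$ of \eqref{eqf} is a power of an integer-valued polynomial of degree $N$, so Lemma~\ref{lem2} applies. As $|B|_\Ga=1$, it shows that $A_j$ has $v$-integral coefficients. So does the power series $1/B=\sum_{i\ge0}(1-B)^i$. Hence all the numbers $D_N^{\mu-1}s_{j,i}$ are $v$-integral, which proves $(b)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Put $L$ in the form \eqref{eqL}, choose $M$ as in Theorem~\ref{th2}, and let $b_0=\max(1,-b\rho_1)$. By $(a)$, all the $a_n$ lie in the number field $\K'=\K(a_0,\ldots,a_{M-1})$. There is a finite set $\Sigma$ of primes such that, at all places above primes outside $\Sigma$, the conditions of $(b)$ hold and $a_0,\ldots,a_{M-1}$ are integral. At these places of $\K'$, the number $D_{bn+b_0}^{\mu-1}a_n$ is integral for every $n\ge0$. This is clear for $n<M$. For $n\ge M$ it follows from Theorem~\ref{th2}, since $D_{b(n-\rho_1)}$ divides $D_{bn+b_0}$.

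For the remaining places, condition $(ii)$ gives an integer $e\ge1$ such that $\delta_n\le2^{e(n+1)}$ for all $n$. No prime divides $\delta_n$ with exponent greater than $e(n+1)$. With $C=\prod_{p\in\Sigma}p^e$, the number $C^{n+1}a_n$ is therefore integral at all places above $\Sigma$. Thus $D_{bn+b_0}^{\mu-1}C^{n+1}a_n$ is integral at every finite place of $\K'$.
\end{proof}

\begin{rem}
The classical facts \eqref{eqL} and \eqref{eqchi} can also be recovered from Lemma~\ref{lem2}, by the argument of Katz~\cite{katz} and Honda~\cite{honda}. Let $L\in\K(z)[\theta]$ be monic, with $R_v(L)=1$ for almost all $v$. For almost all $v$, the coefficients of $L$ can be reduced modulo $v$ and keep their order at $0$. Let $p$ be the prime below $v$, and apply Lemma~\ref{lem2} with $N=p$ and $f=\binom Xp^\mu$. Since $|p!|_v=|D_p|_v=|p|_v$, the remainder of $p!^\mu f(\theta)$ vanishes modulo $v$. So $(\theta^p-\theta)^\mu=\overline Q\,\overline L$ with $\overline Q$ and $\overline L$ monic.

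Let $z^{-\alpha}q(\theta)$ and $z^{-\beta}l(\theta)$ be the lowest terms of $\overline Q$ and $\overline L$ in powers of $z$; here $\alpha,\beta\ge0$ because these operators are monic. The lowest term of the product is $z^{-\alpha-\beta}q(\theta-\beta)l(\theta)$. Hence $\alpha=\beta=0$, which gives \eqref{eqL}, and $l=\overline\chi$ divides $(X^p-X)^\mu$. Each root of $\chi$ is thus congruent to a rational integer modulo almost every prime ideal of a splitting field. By a theorem of Kronecker (a consequence of Chebotarev's), an algebraic number with this property is rational. This gives \eqref{eqchi}.
\end{rem}

\section{Working out two examples}\label{sec4}

Let $b$ and $d$ be coprime positive integers, and let $\mu\ge2$. The series $\sum_{n\ge0}a_nz^n$ with $a_n=(bn+d)^{1-\mu}$ is a solution of
$$L=\Big(\theta-\frac z{1-z}\Big)\Big(\theta+\frac db\Big)^{\mu-1}.$$
Here $B=1-z$ and $\chi(X)=X(X+d/b)^{\mu-1}$, so $\rho_1=-d/b$ and we may take $M=1$. The solutions at the generic point are obtained from $(z/t)^{\pm d/b}$, $1/z$ and $1/(1-z)$ by taking products and primitives. Hence $R_p(L)=1$ for every prime $p$ not dividing $b$. Theorem~\ref{th2} says that $D_{bn+d}^{\mu-1}\,a_n/a_0$ is $p$-integral for these primes.

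By Dirichlet's theorem, $bn+d$ is prime for infinitely many $n$. So neither the exponent $\mu-1$ nor the index $b(n-\rho_1)=bn+d$ can be lowered, even at the cost of a factor $C^{n+1}$.

\medskip

Our second example is the one studied in \cite[\S4]{FR}. Let $(U_n)_{n\ge0}$ be a sequence of algebraic numbers satisfying Ap\'ery's recurrence
$$(n+1)^3U_{n+1}-(34n^3+51n^2+27n+5)U_n+n^3U_{n-1}=0\qquad(n\ge1).$$
Its generating series is annihilated by
$$(\theta-1)\big(\theta^3-z(34\theta^3+51\theta^2+27\theta+5)+z^2(\theta+1)^3\big).$$
This operator comes from geometry (see \cite[\S4]{FR}), so its generic radius is $1$ at almost all primes. Its leading coefficient is $B=1-34z+z^2$, and its exponents at $0$ are $0,0,0,1$. Theorem~\ref{th2} with $M=2$ gives
$$D_n^3\,U_n=\lambda_{n,0}U_0+\lambda_{n,1}U_1\qquad(n\ge2),$$
where the rational numbers $\lambda_{n,k}$ are integral outside a finite set of primes independent of $n$. Theorem~\ref{th1} alone yields $D_{n+b_0}^3$ with an unspecified $b_0$. Away from these primes, Theorem~\ref{th2} recovers Ap\'ery's denominator $D_n^3$ itself, without any closed formula for $U_n$.

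\begin{thebibliography}{99}

\bibitem{ADS} A. Adolphson, B. Dwork and S. Sperber, \emph{Growth of solutions of linear differential equations at a logarithmic singularity}, Trans. Amer. Math. Soc. {\bf 271} (1982), 245--252.

\bibitem{andre} Y. Andr\'e, \emph{$G$-functions and geometry}, Aspects of Mathematics E13, Vieweg, 1989.

\bibitem{berthelot} P. Berthelot, \emph{$\mathcal D$-modules arithm\'etiques I. Op\'erateurs diff\'erentiels de niveau fini}, Ann. Sci. \'Ecole Norm. Sup. {\bf 29} (1996), 185--272.

\bibitem{bombieri} E. Bombieri, \emph{On $G$-functions}, in: Recent progress in analytic number theory, vol.~2 (Durham, 1979), Academic Press, 1981, 1--67.

\bibitem{CD} G. Christol and B. Dwork, \emph{Effective $p$-adic bounds at regular singular points}, Duke Math. J. {\bf 62} (1991), 689--720.

\bibitem{DGS} B. Dwork, G. Gerotto and F. J. Sullivan, \emph{An introduction to $G$-functions}, Annals of Mathematics Studies 133, Princeton University Press, 1994.

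\bibitem{DR} B. Dwork and P. Robba, \emph{Effective $p$-adic bounds for solutions of homogeneous linear differential equations}, Trans. Amer. Math. Soc. {\bf 259} (1980), 559--577.

\bibitem{FR} S. Fischler and T. Rivoal, \emph{On the denominators of the Taylor coefficients of $G$-functions}, Kyushu J. Math. {\bf 71} (2017), 287--298; arXiv:1606.00706.

\bibitem{honda} T. Honda, \emph{Algebraic differential equations}, in: Symposia Mathematica XXIV, Academic Press, 1981, 169--204.

\bibitem{katz} N. M. Katz, \emph{Nilpotent connections and the monodromy theorem: applications of a result of Turrittin}, Publ. Math. IH\'ES {\bf 39} (1970), 175--232.

\bibitem{kedlaya} K. S. Kedlaya, \emph{Local monodromy of $p$-adic differential equations: an overview}, Int. J. Number Theory {\bf 1} (2005), 109--154; arXiv:math/0501361.

\bibitem{kedlayabook} K. S. Kedlaya, \emph{$p$-adic differential equations}, Cambridge Studies in Advanced Mathematics 125, Cambridge University Press, 2010.

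\bibitem{shiho} A. Shiho, \emph{On logarithmic extension of overconvergent isocrystals}, Math. Ann. {\bf 348} (2010), 467--512; arXiv:0806.4394.

\bibitem{siegel} C. L. Siegel, \emph{\"Uber einige Anwendungen diophantischer Approximationen}, Abh. Preuss. Akad. Wiss., Phys.-Math. Kl. (1929), no.~1.

\end{thebibliography}

\end{document}
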